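\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\clo}{\mathrm{S}^1}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}_+(\clo)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\osc}{\mathrm{osc}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmWZ}{Theorem}


\begin{document}

\title{Smooth reduction of circle cocycles over Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\noindent{\bf Abstract.} Every measurable cocycle of a Kazhdan group with values in $\Diff^r_+(\clo)$, $r\ge 3/2$, is shown to reduce to rotations through a change of coordinates which is of class $C^r$ up to a logarithm, and which is smooth or analytic when the cocycle is. No boundedness or integrability is assumed. The logarithm cannot be improved, whatever the group and the properly ergodic base action.

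\medskip

\noindent{\bf Subject classification AMS (2020)}: primary 37A20; secondary 22D55, 37C85, 37E10.

\section*{Introduction}

Property (T) tends to force actions on circle bundles to preserve a metric on the fibres. We begin with the results of this kind on which we build. Throughout, $G$ is a locally compact second countable group with property (T), acting ergodically and preserving the measure on a standard probability space $(\Omega,\mu)$, and $\clo=\mathbb R/\mathbb Z$. A Borel cocycle $\alpha:G\times\Omega\to\Homeo$ is {\em of class $C^r$} if its values lie in $\Diff^r_+(\clo)$. A {\em transfer map} for $\alpha$ is a Borel map $x\mapsto\varphi_x\in\Homeo$ such that $\varphi_{gx}\,\alpha(g,x)\,\varphi_x^{-1}$ is a rotation for each $g$ and a.e.\ $x$.

\smallskip

\noindent (a) A discrete Kazhdan group of $C^r$ circle diffeomorphisms is finite if $r>3/2$. This is due to A.~Navas \cite{N1}; see also \cite{Re}.

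\noindent (b) More generally, a cocycle of class $C^r$, $r>3/2$, has a transfer map provided that $x\mapsto\alpha(g,x)$ is essentially bounded in the $C^r$ norm for each $g$ \cite[Theorem A]{N2}. For such bounded cocycles, the Appendix of \cite{N2} lowers the threshold slightly below $3/2$ by means of the $L^p$ fixed point theorem of Fisher and Margulis (see \cite{BFGM}).

\noindent (c) If $G$ is a connected simple Lie group of real rank at least two, every cocycle of class $C^1$ has a transfer map made of absolutely continuous homeomorphisms. This is due to D.~Witte and R.~Zimmer \cite{WZ}, who remark that they do not know these homeomorphisms to be differentiable.

\smallskip

In (b) and (c) the reduction forgets the differentiable structure of the fibres. We remove the boundedness hypothesis from (b) and determine exactly how much of that structure can be kept. The answer is given by the following subgroups $\D^r$ of $\Homeo$.
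\begin{itemize}
\item For $1<r<\infty$, write $r=k+\tau$ with $k\ge1$ an integer and $0<\tau\le1$. Then $\D^r$ consists of the $C^k$ diffeomorphisms whose $k$-th derivative has modulus of continuity $O(t^\tau\log(1/t))$. Thus $\Diff_+^r(\clo)\subset\D^r\subset\Diff_+^{r'}(\clo)$ for $1\le r'<r$.
\item $\D^\infty=\Diff_+^\infty(\clo)$, and $\D^\omega=\Diff_+^\omega(\clo)$ is the group of real-analytic diffeomorphisms.
\item $\D^1$ consists of those $\varphi$ such that $\varphi$ and $\varphi^{-1}$ are H\"older of every exponent less than $1$.
\end{itemize}

\begin{thmA}
There is $r_G\in(1,3/2)$, depending only on $G$, such that for all $r>r_G$, including $r=\infty$ and $r=\omega$, every Borel cocycle $\alpha:G\times\Omega\to\Diff^r_+(\clo)$ is cohomologous in $\D^r$ to a cocycle of rotations.
\end{thmA}

The constant $r_G$ comes from a compactness argument, and we do not compute its best value. It is needed only to produce an invariant measure. Once such a measure is available, the conclusion holds in the whole differentiable range.

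\begin{thmB}
Let $r\in[1,\infty]\cup\{\omega\}$. A Borel cocycle of class $C^r$ has a transfer map with values in $\D^r$ if and only if the skew action on $\Omega\times\clo$ preserves a probability measure projecting to $\mu$.
\end{thmB}

For the groups in (c) this measure always exists \cite{WZ}. For them, Theorem A therefore holds for every $r\ge1$.

The last theorem shows that the groups $\D^r$ cannot be replaced by smaller regularity classes, even for bounded cocycles. By a {\em modulus} we mean a continuous increasing concave function $w$ on $[0,\infty)$ with $w(0)=0$.

\begin{thmC}
Assume that all orbits in $\Omega$ are null sets. Let $1\le r<\infty$ and let $w$ be a modulus. If $r=k+\tau>1$, assume that $w(t)=o(t^\tau\log(1/t))$ as $t\to0$; if $r=1$, assume that $w(t)=O(t^a)$ for all $a<1$. Then there is a cocycle $\alpha$ of class $C^r$, trivial as a cocycle into $\Homeo$ and with $x\mapsto\alpha(g,x)$ bounded in $C^r$ for each $g$, such that for every transfer map $\varphi$ and a.e.\ $x$:

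{\em (i)} if $r>1$, then $\varphi_x$ is not a $C^k$ diffeomorphism whose $k$-th derivative has modulus of continuity $O(w)$;

{\em (ii)} if $r=1$, then $\varphi_x$ and $\varphi_x^{-1}$ do not both have modulus of continuity $O(w)$.
\end{thmC}

In particular, the transfer map in (c) can be made of diffeomorphisms as soon as the cocycle is $C^{1+\varepsilon}$, whereas in class $C^1$ it cannot always be made bi-Lipschitz.

Two recent works on actions on manifolds deal with related regularity problems. H.~Lee and N.~Miller \cite{LM} show that a sufficiently smooth measure preserving action of a Kazhdan group on a closed manifold which has a measurable invariant metric also has a differentiable one. F.~Rodriguez Hertz and Z.~Wang \cite[\S10]{RW} prove the convergence, after a constant normalisation, of formal transfer maps for measurable cocycles of analytic germs. Lemma \ref{germs} below is a one-dimensional statement of the latter kind; we include a proof that covers locally compact groups.

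The paper is organised as follows. In \S1 we derive from property (T) a concentration estimate which tolerates unbounded cocycles. It is the source of the logarithm. In \S2 we construct the invariant measure, using a one-sided variant of the Liouville cocycle of \cite{N1,N2}. Theorems A and B are proved in \S3, and Theorem C in \S4.

\medskip

\noindent{\bf Remark.} In \S2 we need equivariant sections for unbounded cocycles of isometries of $L^p$. The case $p=2$, which is enough for $r>3/2$, is known \cite{An}. The argument for $p$ slightly larger than $2$ does not involve the circle, and is given in the Appendix.

\section{Some preliminary facts}

Identities involving a cocycle are meant to hold for each $g$ and a.e.\ $x$. When forming a skew product we take the cocycle to be strict, as we may \cite[Theorem B.9]{Zi}. We write $\osc(F,t)=\sup_{|u-v|\le t}|F(u)-F(v)|$. For $C^k$ diffeomorphisms $\varphi,\psi$, the chain rule and the subadditivity of $\osc(F,\cdot)$ give a constant $C=C(\varphi,\psi)$ such that
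\begin{equation}\label{chain}
\osc\big(D^k(\varphi^{-1}\psi),t\big)\le C\big(\osc(D^k\varphi,t)+\osc(D^k\psi,t)+t\big).
\end{equation}
In particular, each $\D^r$ is indeed a group.

\subsection{Kazhdan's property (T)}

We refer to \cite{BHV} for the basic theory. The group $G$ is compactly generated and unimodular. Fix an open, symmetric, relatively compact generating neighbourhood $U$ of the identity, and let $\nu$ be the normalised Haar measure on $U$. For every compact $Q\subset G$ there is $C_Q$ such that every Borel, symmetric and subadditive $L:G\to[0,\infty)$ satisfies
\begin{equation}\label{length}
\sup_Q L^2\le C_Q\int L^2\,d\nu.
\end{equation}
To see this for $g\in U$, integrate $L(g)\le L(s)+L(g^{-1}s)$ over $s\in U\cap gU$; the Haar measure of this set is a continuous positive function of $g\in\overline U$. Then use that $Q$ lies in a power of $U$.

By Delorme's theorem, every continuous isometric action of $G$ on a real affine Hilbert space has a nonempty set Fix of fixed points. Applying (\ref{length}) to $L(g)=\|g\xi-\xi\|$ and to a Kazhdan set, we obtain $\lambda\in(0,1]$, depending only on $G$ and $U$, such that for all these actions and all $\xi$,
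\begin{equation}\label{gap}
\lambda\,\mathrm{dist}(\xi,\mathrm{Fix})^2\le\int\|s\xi-\xi\|^2\,d\nu(s).
\end{equation}

We call $(s,x)\in U\times\Omega$ an {\em edge} from $x$ to $sx$, and we give the set of edges the measure $q=\nu\times\mu$. Both ends of an edge have law $\mu$. By (\ref{gap}) and ergodicity,
\begin{equation}\label{var}
\lambda\,\mathrm{Var}(f)\le\int|f(sx)-f(x)|^2\,dq\qquad\mbox{for all }f\in L^2(\Omega).
\end{equation}
Hence a set of positive measure which is invariant along a.e.\ edge is conull.

\subsection{Expanding subgraphs and concentration}\label{sub}

A {\em subgraph} is a pair $(A,\E)$ of Borel sets, where $A\subset\Omega$ and $\E$ is a set of edges with both ends in $A$. It is {\em $(a,b)$-expanding} if for each $E\subset A$ with $\mu(E)\le b$, the edges of $\E$ going from $E$ to $A\setminus E$ have measure at least $a\mu(E)$. Put $\gamma=\lambda/32$. Applying (\ref{var}) to indicator functions shows that the full graph is $(4\gamma,3/4)$-expanding.

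Expansion survives the removal of a few edges. The proof is the maximal F\o lner set argument, used for instance in \cite{LVZ}.

\begin{lem}\label{prune}
Let $(A,\E)$ be $(a,b)$-expanding, let $\mathcal B$ be a set of edges with $q(\mathcal B)\le\delta$, and let $0<\eta<a$. Then there is an $(a-\eta,b-\delta/\eta)$-expanding subgraph $(A',\E')$ with $A'\subset A$, $\E'\subset\E\setminus\mathcal B$ and $\mu(A\setminus A')\le\delta/\eta$.
\end{lem}

\begin{proof}
For $Z\subset A$, let $\partial Z$ be the measure of the set of edges of $\E\setminus\mathcal B$ going from $Z$ to $A\setminus Z$. The conditions $\mu(Z)\le b$ and $\partial Z\le(a-\eta)\mu(Z)$ pass to increasing unions, so some $Z$ is maximal modulo null sets among the sets satisfying them. As $a\mu(Z)\le\partial Z+\delta$, we have $\mu(Z)\le\delta/\eta$. Let $A'=A\setminus Z$, and let $\E'$ consist of the edges of $\E\setminus\mathcal B$ with both ends in $A'$. If $E\subset A'$ and $0<\mu(E)\le b-\delta/\eta$, the edges of $\E'$ leaving $E$ have measure at least $\partial(Z\cup E)-\partial Z$. By maximality this exceeds $(a-\eta)\mu(E)$.
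\end{proof}

Put $\delta_0=\gamma/8$. Taking $\eta=\gamma$, we see that {\em any set of edges of measure at most $\delta_0$ is avoided by a $(3\gamma,5/8)$-expanding subgraph $(A,\E)$ with $\mu(A)\ge7/8$.}

The next lemma is the classical passage from expansion to concentration (compare \cite{GM}). Put $c=\log(1+\gamma)$, and denote by $M(f)$ a median of $f$ on $(\Omega,\mu)$.

\begin{lem}\label{conc}
Let $(A,\E)$ be $(\gamma,1/2)$-expanding. If $f:\Omega\to\mathbb R$ varies by at most $a$ along a.e.\ edge of $\E$, then
$$\mu\{x\in A:|f(x)-M(f)|>ta\}\le2e^{-ct}\qquad\mbox{for all }t\ge0.$$
\end{lem}

\begin{proof}
For $j\ge0$, the set $E_j=\{x\in A:f(x)>M(f)+ja\}$ has measure at most $1/2$. The edges of $\E$ leaving $E_{j+1}$ end in $E_j\setminus E_{j+1}$, so $\gamma\mu(E_{j+1})\le\mu(E_j)-\mu(E_{j+1})$. Hence $\mu(E_j)\le\frac12(1+\gamma)^{-j}$. The same holds for $-f$.
\end{proof}

\begin{lem}\label{log}
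For each $n\ge1$ let $\mathcal F_n$ be a family of at most $2^n$ Borel functions on $\Omega$. Suppose that $\sup_n\max_{f\in\mathcal F_n}|f(sx)-f(x)|$ is finite for a.e.\ edge $(s,x)$. Then for a.e.\ $(x,y)\in\Omega^2$,
$$\max_{f\in\mathcal F_n}|f(x)-f(y)|=O(n).$$
\end{lem}

\begin{proof}
The supremum is at most some constant $a$ outside a set of edges of measure at most $\delta_0$. Take a subgraph $(A,\E)$ as above avoiding this set. Lemma \ref{conc} with $t=2n/c$ and the Borel--Cantelli lemma give $\max_{f\in\mathcal F_n}|f(x)-M(f)|=O(n)$ for a.e.\ $x\in A$. This property of $x$ is invariant along a.e.\ edge, so it holds a.e.\ in $\Omega$.
\end{proof}

\subsection{The stability theorem of Witte and Zimmer}

The following cocycle version of Thurston's stability theorem is used for Theorem B. It is not needed for Theorem A.

\begin{thmWZ}[{\cite[Corollary 5.3]{WZ}}]
If a cocycle $\alpha$ of class $C^1$ admits an equivariant Borel map $\Omega\to\clo$, then $\alpha(g,x)=h_{gx}h_x^{-1}$ for some Borel map $h:\Omega\to\Homeo$.
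\end{thmWZ}

\section{The topological reduction}

We shall use the following fact, proved in the Appendix.

\begin{prop}\label{Lp}
There is $p>2$, depending only on $G$, such that every Borel cocycle on $G\times\Omega$ with values in the affine isometries of a separable real $L^p$ space admits an equivariant Borel map $\Omega\to L^p$.
\end{prop}

We set $r_G=1+1/p$. In this section $\alpha$ is a cocycle of class $C^{1+\tau}$ with $1/p<\tau<1$.

\subsection{The affine isometric action}

Let $Y=\{(u,v)\in\mathbb R^2:u<v<u+1\}/\mathbb Z$ be the space of arcs of $\clo$, with the measure $du\,dv$. A $C^1$ diffeomorphism $\varphi$ acts on functions on $Y$ by
$$\varphi^*F(u,v)=F(\varphi(u),\varphi(v))\,\big(D\varphi(u)D\varphi(v)\big)^{1/p},$$
and this is an isometry of $L^p(Y)$. Let $\Lambda(u,v)=(v-u)^{-2/p}$. Unlike the Liouville kernel, $\Lambda$ is singular at only one end of the annulus $Y$. If $\varphi$ is $C^{1+\tau}$, the mean value theorem gives $|\varphi^*\Lambda-\Lambda|\le C(v-u)^{\tau-2/p}$, which lies in $L^p(Y)$ since $p\tau>1$. Therefore
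$$\varphi\cdot K=(\varphi^{-1})^*(\Lambda+K)-\Lambda$$
defines an action of $\Diff_+^{1+\tau}(\clo)$ on $L^p(Y)$ by affine isometries. Proposition \ref{Lp} provides $K_x\in L^p(Y)$ with $K_{gx}=\alpha(g,x)\cdot K_x$. The measures $\sigma_x=|\Lambda+K_x|^p\,du\,dv$ on $Y$ then satisfy $\alpha(g,x)_*\sigma_x=\sigma_{gx}$.

\subsection{The equivariant probability measures}\label{meas}

For an arc $I$, let $N_x(I)=\sigma_x\{J\in Y:J\supset I\}$. The integral of $\Lambda^p$ over $\{J\supset I\}$ equals $\log(1/|I|)-1+|I|$. By Minkowski's inequality,
$$\Big|N_x(I)^{1/p}-\big(\log(1/|I|)-1+|I|\big)^{1/p}\Big|\le\|K_x\|_p.$$
So the equivariant sets $Y_{x,n}=\{I:N_x(I)\le n\}$ exhaust $Y$. The arcs in $Y_{x,n}$ have length bounded from below, whence $\sigma_x(Y_{x,n})<\infty$. Consequently the measures
$$\sum_{n\ge1}\frac{2^{-n}}{1+\sigma_x(Y_{x,n})}\;\sigma_x|_{Y_{x,n}}$$
are finite, equivariant, and equivalent to $\sigma_x$. Project them to $\clo$ by taking the left endpoint, and normalise. This gives an equivariant Borel family of absolutely continuous probability measures $m_x$. They have full support, because the arcs starting in a given nonempty open set have infinite $\sigma_x$-measure.

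Any equivariant family $(m_x)$ of non-atomic probability measures of full support yields a transfer map, namely $\varphi_x(u)=m_x([0,u])$. Indeed, $\varphi_{gx}\alpha(g,x)\varphi_x^{-1}$ preserves the Lebesgue measure. Thus {\em every cocycle of class $C^r$, $r>r_G$, has a transfer map with values in $\Homeo$.}

\section{The regularity of the reduction}

The main step concerns cocycles which are topologically trivial.

\begin{prop}\label{reg}
Let $\alpha$ be a cocycle of class $C^r$, $r\in[1,\infty]\cup\{\omega\}$, and let $h:\Omega\to\Homeo$ be a Borel map with $h_{gx}=\alpha(g,x)h_x$. Then $h_xh_y^{-1}\in\D^r$ for a.e.\ $(x,y)\in\Omega^2$.
\end{prop}

The proof occupies \S\S3.1--3.3. Composing all the $h_x$ on the right with one fixed homeomorphism changes neither the hypothesis nor the conclusion. For an arc $I$ we write $|I|_x=|h_x(I)|$.

\subsection{H\"older estimates}

\begin{lem}\label{holder}
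For each $\epsilon\in(0,1/2]$ there is a non-atomic probability measure $m$ of full support on $\clo$ such that, for a.e.\ $x$, some constant $C_x$ satisfies
\begin{equation}\label{hol}
C_x^{-1}\,m(I)^{1+\epsilon}\le|I|_x\le C_x\,m(I)^{1-\epsilon}\qquad\mbox{for all arcs }I.
\end{equation}
\end{lem}

\begin{proof}
Put $a=c\epsilon/2$ and cut $\clo$ into finitely many equal arcs $V$. For each edge $(s,x)$, the function $\log D\alpha(s,x)\circ h_x$ is uniformly continuous. So if the arcs are short enough, its oscillation on every $V$ is at most $a$, except for a set of edges of measure at most $\delta_0$. Let $(A,\E)$ be a subgraph as in \S\ref{sub} avoiding this set.

For an arc $I\subset V$ put $f_I(x)=\log(|I|_x/|V|_x)$. By the mean value theorem, $f_I$ varies by at most $a$ along $\E$. Lemma \ref{conc} gives
\begin{equation}\label{tail}
\mu\{x\in A:|f_I(x)-M(f_I)|>t\}\le2e^{-2t/\epsilon}.
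\end{equation}
The formula $m_V(I)=\mu(A)^{-1}\int_Ae^{f_I}d\mu$ defines a non-atomic probability measure of full support on $V$. Since $2/\epsilon\ge4$, the mean of $e^{|f_I-M(f_I)|}$ over $A$ is bounded by an absolute constant. By Jensen's inequality, so is $|\log m_V(I)-M(f_I)|$.

Now cut $V$ into $2^n$ arcs of $m_V$-measure $2^{-n}$, and apply (\ref{tail}) to each of them with $t=\epsilon n\log2$. The exceptional sets have total measure at most $2\cdot2^{-n}$. Let $m$ be the average of the measures $m_V$. By Borel--Cantelli, for a.e.\ $x\in A$ the inequalities (\ref{hol}) hold for all these dyadic arcs, with a constant independent of $n$. An arbitrary arc $I\subset V$ contains a dyadic arc of measure at least $m(I)/4$, and is covered by two of measure at most $2m(I)$. An arbitrary arc of $\clo$ is a union of boundedly many arcs each contained in some $V$. So (\ref{hol}) holds for all arcs, for a.e.\ $x\in A$. Finally, the existence of $C_x$ is invariant along edges because each $\alpha(s,x)$ is bi-Lipschitz.
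\end{proof}

By (\ref{hol}), the map $h_xh_y^{-1}$ and its inverse are H\"older of exponent $(1-\epsilon)/(1+\epsilon)$. This proves Proposition \ref{reg} for $r=1$.

\subsection{The derivatives}

We shall detect differentiability by the following elementary criterion.

\begin{lem}\label{slopes}
Let $\mathcal P_n$ be finite partitions of $\clo$ into arcs, with mesh tending to zero, such that $\mathcal P_{n+1}$ cuts each arc of $\mathcal P_n$ in two. Let $F$ be a continuous function on $\clo$ (resp.\ an element of $\Homeo$). Suppose that the slopes of $F$ (resp.\ their logarithms) on adjacent arcs of $\mathcal P_n$ differ by at most $e_n$, where $\sum e_n<\infty$. Then $F$ is $C^1$ (resp.\ a $C^1$ diffeomorphism).
\end{lem}

\begin{proof}
Let $S_n$ be the step function formed by the slopes (resp.\ their logarithms) on $\mathcal P_n$. The slope on an arc lies between the slopes on its two pieces, so $\|S_{n+1}-S_n\|_\infty\le e_{n+1}$. Hence $S_n$ converges uniformly. The limit $S$ is continuous because the jumps of $S_n$ tend to zero, and $F$ is a primitive of $S$ (resp.\ of $e^S$).
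\end{proof}

We first treat the additive version of Proposition \ref{reg}.

\begin{lem}\label{linear}
Let $j\ge0$ and $0<\tau\le1$, and let $(F_x)$ be a Borel family of continuous functions on $\clo$. Suppose that for a.e.\ edge, $F_{sx}-F_x$ is $C^j$ with $\tau$-H\"older $j$-th derivative. Then for a.e.\ $(x,y)$, the function $F_x-F_y$ is $C^j$ and $\osc(D^j(F_x-F_y),t)=O(t^\tau\log(1/t))$.
\end{lem}

\begin{proof}
For $j=0$, apply Lemma \ref{log} to the functions $2^{n\tau}(F_x(v)-F_x(u))$, where $[u,v]$ is a dyadic arc of length $2^{-n}$. The increments of $F_x-F_y$ on these arcs are then $O(n2^{-n\tau})$. Two points at distance at most $2^{-n}$ are joined by a chain containing at most two dyadic arcs of each length $2^{-l}$, $l\ge n$. As $\sum_{l\ge n}l2^{-l\tau}=O(n2^{-n\tau})$, the claim follows.

For $j\ge1$, apply Lemma \ref{log} to $2^{n\tau}$ times the difference of the slopes of $F_x$ on two adjacent dyadic arcs of length $2^{-n}$. This is allowed because $D(F_{sx}-F_x)$ is $\tau$-H\"older. By Lemma \ref{slopes}, $F_x-F_y$ is $C^1$ for a.e.\ $(x,y)$. Fix a typical $y$ and use induction on $j$ for the family $D(F_x-F_y)$.
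\end{proof}

\begin{proof}[Proof of Proposition \ref{reg} for $1<r\le\infty$]
It is enough to treat finite $r$. Apply Lemma \ref{holder} with $\epsilon=1/2$, and compose the $h_x$ on the right so that $m$ becomes the Lebesgue measure. Then $|I|_x\le C_x2^{-n/2}$ for dyadic arcs $I$ of length $2^{-n}$. Let $\tau_0=\min(r-1,1)$, and for two adjacent such arcs consider
$$f_{I,I'}(x)=2^{n\tau_0/2}\log\big(|I|_x/|I'|_x\big).$$
Since $\log D\alpha(s,x)$ is $\tau_0$-H\"older, the mean value theorem bounds $|f_{I,I'}(sx)-f_{I,I'}(x)|$ by a constant depending only on $(s,x)$. By Lemma \ref{log}, for a.e.\ $(x,y)$,
$$\left|\log\frac{|I|_x}{|I|_y}-\log\frac{|I'|_x}{|I'|_y}\right|=O(n2^{-n\tau_0/2}).$$
Lemma \ref{slopes}, applied to the images by $h_y$ of the dyadic partitions, shows that $h_xh_y^{-1}$ is a $C^1$ diffeomorphism.

Suppose now that $h_xh_y^{-1}$ is known to be a.e.\ a $C^{r'}$ diffeomorphism, for some $r'\ge1$. Composing on the right with $h_{y_0}^{-1}$ for a typical $y_0$, we may assume that the $h_x$ themselves are $C^{r'}$ diffeomorphisms. For $F_x=\log Dh_x$, the function
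$$F_{sx}-F_x=\log D\alpha(s,x)\circ h_x$$
is of class $C^{r''}$, where $r''=\min(r',r-1)$. Write $r''=j+\tau$ with $0<\tau\le1$ and apply Lemma \ref{linear}. Since $\log D(h_xh_y^{-1})=(F_x-F_y)\circ h_y^{-1}$ and $r'\ge\max(r'',1)$, we obtain $h_xh_y^{-1}\in\D^{1+r''}$. If $r'\ge r-1$, this is the desired conclusion. Otherwise it allows us to replace $r'$ by $r'+1/2$, and we finish after finitely many steps.
\end{proof}

\subsection{The analytic case}

The following lemma (compare \cite[\S10]{RW}) is proved by Newton's method on a decreasing sequence of expanding subgraphs. Products of power series denote composition.

\begin{lem}\label{germs}
Let $\kappa_x=z+O(z^2)$ be a Borel family of real formal power series such that $\kappa_{sx}\kappa_x^{-1}$ converges for a.e.\ edge. Then there are a real formal series $Q=z+O(z^2)$, a radius $R>0$ and a set $A_\infty$ of positive measure such that $\kappa_xQ^{-1}$ converges on $|z|<R$ for all $x\in A_\infty$.
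\end{lem}

\begin{proof}
Throughout, $n=2^j$. Fix $T\ge2$ so large that $\sum_{j\ge0}4n^2e^{-cTn}/\gamma\le1/8$. We construct families $\kappa^j_x=z+O(z^{n+1})$, radii $R_j$, and decreasing $(\gamma,1/2)$-expanding subgraphs $(A_j,\E_j)$ such that, for $(s,x)\in\E_j$, the series $a^j=\kappa^j_{sx}(\kappa^j_x)^{-1}$ converges and satisfies
\begin{equation}\label{ind}
|a^j(z)|\le2|z|\qquad\mbox{on }|z|<R_j.
\end{equation}
Start with $\kappa^0=\kappa$. For small $R_0$, condition (\ref{ind}) fails on a set of edges of measure at most $\delta_0$. We take $(A_0,\E_0)$ avoiding this set, $(3\gamma,5/8)$-expanding, and with $\mu(A_0)\ge7/8$.

Given stage $j$, let $c_l(x)$ be the coefficient of $z^l$ in $\kappa_x^j$. For $n<l\le2n$, the coefficient of $z^l$ is additive under composition of series of the form $z+O(z^{n+1})$. By (\ref{ind}) and Cauchy's inequality, $c_l$ therefore varies by at most $2R_j^{1-l}$ along $\E_j$. By Lemma \ref{conc}, there is $B_j\subset A_j$ with $\mu(B_j)\le2ne^{-cTn}$ such that
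$$|c_l(x)-M(c_l)|\le2TnR_j^{1-l}\qquad\mbox{for }x\in A_j\setminus B_j,\quad n<l\le2n.$$
Define
$$Q^j=z+\sum_{n<l\le2n}M(c_l)z^l,\qquad P^j_x=z+\sum_{n<l\le2n}\big(c_l(x)-M(c_l)\big)z^l,$$
and $\kappa_x^{j+1}=(P_x^j)^{-1}\kappa^j_x(Q^j)^{-1}$. Then $\kappa_x^{j+1}=z+O(z^{2n+1})$ and $a^{j+1}=(P^j_{sx})^{-1}a^jP^j_x$. We obtain $(A_{j+1},\E_{j+1})$ from Lemma \ref{prune}, with $\eta=\gamma/n$, by removing the edges having an end in $B_j$. The numbers $\eta$ add up to $2\gamma$, and the numbers $2\mu(B_j)/\eta$ add up to at most $1/8$. Hence all the subgraphs are $(\gamma,1/2)$-expanding, and $A_\infty=\bigcap_j(A_j\setminus B_j)$ has positive measure.

To check (\ref{ind}) at stage $j+1$, put $e_j=1/(10n)$ and $\vartheta_j=(20Tn^3)^{-1/n}$. Let $(s,x)\in\E_{j+1}$. On $|z|\le\vartheta_jR_j$, each of $P_x^j$ and $P^j_{sx}$ differs from $z$ by at most $2Tn^2\vartheta_j^n|z|=e_j|z|$. By the Schwarz lemma, $|a^j(z)-z|\le3\vartheta_j^n|z|\le e_j|z|$ there as well. By Rouch\'e's theorem, $(P^j_{sx})^{-1}$ is holomorphic on $|z|<(1-e_j)\vartheta_jR_j$ and bounded there by $|z|/(1-e_j)$. As $(1+e_j)^2/(1-e_j)\le2$, we get (\ref{ind}) with
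$$R_{j+1}=(1-e_j)(1+e_j)^{-2}\vartheta_jR_j.$$

Since $\sum e_j$ and $\sum|\log\vartheta_j|$ converge, $R=\lim R_j$ is positive. The coefficients of $Q^j\cdots Q^0$ stabilise and define a series $Q$. Those of $P^0_x\cdots P^j_x$ stabilise to the coefficients of $\kappa_xQ^{-1}$. For $x\in A_\infty$, each $P_x^j$ maps the disc of radius $R_{j+1}$ into that of radius $R_j$. So $P^0_x\cdots P^j_x$ is bounded by $R_0$ on $|z|<R$, and Cauchy's inequalities pass to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg} for $r=\omega$]
By \S3.2 we may assume that the $h_x$ are $C^\infty$ diffeomorphisms. Fix $\theta\in\clo$, put $\ell_x(z)=h_x(\theta)+Dh_x(\theta)z$, and let $\kappa_x$ be the Taylor series at $0$ of $\ell_x^{-1}(h_x(\theta+z))$. Then $\kappa_{gx}\kappa_x^{-1}$ is the Taylor series of the analytic germ $\ell_{gx}^{-1}\alpha(g,x)\ell_x$, so Lemma \ref{germs} applies. The formal maps $\psi_x=\ell_x\kappa_xQ^{-1}$ satisfy
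\begin{equation}\label{psi}
\psi_{gx}=\alpha(g,x)\psi_x,
\end{equation}
and for $x\in A_\infty$ they define analytic maps from $J=(-R,R)$ to $\clo$.

A countable dense subgroup of $G$ acts ergodically, so a.e.\ $x$ is sent into $A_\infty$ by one of its elements $g$. The formula $\psi_x=\alpha(g,x)^{-1}\psi_{gx}$ then shows that $\psi_x$ defines an analytic map $J\to\clo$, depending in a Borel way on $x$. By analytic continuation, (\ref{psi}) holds on $J$. Thus $x\mapsto h_x^{-1}\psi_x\in C^0(J,\clo)$ is $G$-invariant, hence a.e.\ equal to a fixed smooth map $\chi$ with $\chi(0)=\theta$ and $D\chi(0)=1$.

Shrink $J$ so that $\chi$ is a diffeomorphism onto a neighbourhood $V$ of $\theta$. Then $\psi_x=h_x\chi$ is an analytic embedding of $J$, and $h_xh_y^{-1}=\psi_x\psi_y^{-1}$ is analytic on $h_y(V)$ for a.e.\ $(x,y)$. The neighbourhood $V$ does not depend on $(x,y)$, and finitely many of these neighbourhoods cover $\clo$.
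\end{proof}

\subsection{Proof of Theorems A and B}

A transfer map gives the invariant measure with fibres $(\varphi_x^{-1})_*\mathrm{Leb}$, which proves one implication in Theorem B.

Conversely, assume that $\alpha$ is $C^1$ and that there is an invariant probability measure on $\Omega\times\clo$ projecting to $\mu$, with fibres $m_x$. Passing to an ergodic component, we may suppose it ergodic. Over this new base, the pullback of $\alpha$ has the equivariant map $(x,u)\mapsto u$. The theorem of \S1.3 gives homeomorphisms $h_{(x,u)}$ with $h_{g(x,u)}=\alpha(g,x)h_{(x,u)}$. The measures $\int(h_{(x,u)})_*\mathrm{Leb}\,dm_x(u)$ are equivariant, non-atomic and of full support. In view of \S\ref{meas}, under the hypotheses of either theorem there is a transfer map $\varphi$ with values in $\Homeo$. It remains to improve it.

Write $\varphi_{gx}\alpha(g,x)\varphi_x^{-1}=\mathsf R_{\beta(g,x)}$, where $\mathsf R_t$ is the rotation by $t\in\mathbb R/\mathbb Z$. The integers $n$ such that $n\beta$ is a coboundary form a subgroup $d\mathbb Z$. After composing the $\varphi_x$ with rotations, $\beta$ takes values in the compact group $\mathbb T=\{t:d\cdot t=0\}$, which is the whole circle if $d=0$. The skew action $g(x,t)=(gx,t+\beta(g,x))$ on $\Omega\times\mathbb T$ is ergodic. Indeed, if an invariant function has a nonzero $n$-th Fourier coefficient in $t$, then $n\beta$ is a coboundary, so the corresponding character of $\mathbb T$ is trivial.

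Apply Proposition \ref{reg} over $\Omega\times\mathbb T$ to the family $\varphi_x^{-1}\mathsf R_t$. We find $y\in\Omega$ such that
$$\varphi_x^{-1}\mathsf R_t\varphi_y\in\D^r\qquad\mbox{for a.e.\ }(x,t).$$
Every element of $\mathbb T$ is a difference of two elements of any conull set, and $\D^r$ is a group. Fixing a typical $x$, we deduce that $k_t=\varphi_y^{-1}\mathsf R_t\varphi_y$ belongs to $\D^r$ for {\em all} $t\in\mathbb T$. Hence $\varphi_y^{-1}\varphi_x\in\D^r$ for a.e.\ $x$, and this family conjugates $\alpha$ to the cocycle $k_{\beta(g,x)}$.

Using lifts, define
$$H(u)=\int_{\mathbb T}\big(k_t(u)-k_t(0)\big)\,dt.$$
This is the distribution function of a measure invariant under all $k_t$, so the maps $Hk_tH^{-1}$ are rotations. We claim that $H\in\D^r$. Consider one of the bounds defining $\D^r$: a H\"older bound, a bound on the first $k$ derivatives and on the modulus of the last one, or a bound on a holomorphic extension of the derivative to a strip. With the constants fixed, the set of $t$ for which $k_t$ satisfies this bound is closed, by the theorems of Arzel\`a--Ascoli and Montel. By Baire's theorem, for some choice of constants this set has interior, and then finitely many of its translates cover $\mathbb T$. As $k_{t+t'}=k_tk_{t'}$, a bound of the same type holds uniformly on $\mathbb T$. (For $r=1$ the exponent $a$ becomes $a^2$, which is harmless. For $r=\infty$ we treat each order separately.) Since $k_t^{-1}=k_{-t}$, the inverses obey the same bounds, which gives uniform lower bounds for the increments of $k_t$. Integrating in $t$ proves the claim.

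Thus $x\mapsto H\varphi_y^{-1}\varphi_x$ is a transfer map with values in $\D^r$. Theorems A and B are proved.\qed

\section{The loss of regularity is unavoidable}

We now prove Theorem C. The first step is to show that Lemma \ref{log} is sharp. Let $|g|$ be the word length with respect to $U$.

\subsection{A family of slowly varying functions}

\begin{lem}\label{peaks}
If all orbits are null, there are a constant $L$ and Borel functions $f_{n,i}$ on $\Omega$, for $n\ge1$ and $1\le i\le2^n$, such that:

{\em (i)} $|f_{n,i}(gx)-f_{n,i}(x)|\le L|g|$ for all $n,i,g,x$;

{\em (ii)} for a.e.\ $(x,y)$ and all large $n$, some $i$ satisfies $n/3\le f_{n,i}(x)-f_{n,i}(y)\le n/2$.
\end{lem}

\begin{proof}
Every Borel action of $G$ has a Borel set meeting each orbit in a nonempty countable set \cite{Ke}. By the Lusin--Novikov theorem, there is thus a Borel map $\pi:\Omega\to\Omega$ with $\pi(x)\in Gx$ which takes countably many values on each orbit. As orbits are null, $\pi_*\mu$ has no atoms. So we can partition $\Omega$ into $2^n$ sets $A_{n,i}$ of measure $2^{-n}$ which are unions of fibres of $\pi$.

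The Haar measure of $U^n$ grows at most exponentially. Hence for large $L$, a multiple $\varrho(s)$ of $2^{-L|s|}$ is a probability density on $G$. Put
$$u_{n,i}(x)=\int_G\mathbf 1_{A_{n,i}}(s^{-1}x)\varrho(s)\,ds,\qquad f_{n,i}=\max\big(0,\log_2(2^{n/2}u_{n,i})\big)\in[0,n/2].$$
We have $u_{n,i}(gx)\le2^{L|g|}u_{n,i}(x)$, which gives (i).

Fix $x$. Some fibre of $\pi$ contains $s^{-1}x$ for a set of $s$ of positive Haar measure. Let $A_{n,i_n}$ contain this fibre. Then $u_{n,i_n}(x)$ is bounded away from zero, so $f_{n,i_n}(x)\ge n/3$ for large $n$. On the other hand, $\int u_{n,i}\,d\mu=2^{-n}$, so $\mu\{f_{n,i}>0\}\le2^{-n/2}$. By Borel--Cantelli, a.e.\ $y$ satisfies $f_{n,i_n}(y)=0$ for large $n$.
\end{proof}

\subsection{Construction of the cocycle}

Choose disjoint intervals $J_{n,i}\subset(0,1)$ of length $t_n=8^{-n}$, and identify each of them affinely with $[0,1]$. Let $b$ be a smooth vector field compactly supported in $(0,1)$ with $b(u)=u-1/2$ on $[1/4,3/4]$, and let $(B_T)$ be its flow. Let $\varepsilon_n\to0$ be positive numbers, to be chosen later. Define $h_x\in\Homeo$ to be the identity outside the intervals, and
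$$h_x=B_T\ \mbox{ on }J_{n,i},\qquad\mbox{where }T=\varepsilon_n\,t_n^{\,r-1}f_{n,i}(x).$$
Put $\alpha(g,x)=h_{gx}h_x^{-1}$. On $J_{n,i}$ this map is some $B_T$ with $|T|\le L|g|\varepsilon_nt_n^{r-1}$. Hence
$$|D^j(\alpha(g,x)-\mathrm{id})|\le C_{g,j}\,\varepsilon_n\,t_n^{\,r-j}\qquad\mbox{on }J_{n,i}.$$
So $\alpha(g,x)-\mathrm{id}$ is a sum of disjointly supported smooth functions, converging in $C^{\lfloor r\rfloor}$. If $r$ is not an integer, the bounds for $j=\lfloor r\rfloor$ and $j=\lfloor r\rfloor+1$ also bound the H\"older seminorm of order $r$, first on each interval and then globally. The same applies to the inverse $\alpha(g^{-1},gx)$. Thus $\alpha$ is of class $C^r$, and it is bounded in $C^r$ for each $g$.

\subsection{The transfer maps}

Let $\varphi$ be any transfer map. Composing with rotations, which does not affect regularity, we may assume that $\varphi_x(0)=0$. Since $\alpha(g,x)$ fixes $0$, the reduced cocycle is then trivial. So $\varphi_xh_x$ is $G$-invariant, hence a.e.\ constant, and
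$$\varphi_x^{-1}\varphi_y=h_xh_y^{-1}\qquad\mbox{for a.e.\ }(x,y).$$
Suppose that $\varphi_x$ has the regularity excluded by Theorem C on a set of positive measure, and take a typical pair $(x,y)$ of points of this set. By Lemma \ref{peaks}, for each large $n$ the map $\varphi_x^{-1}\varphi_y$ equals $B_{T_n}$ on some $J_{n,i}$, where
$$\tfrac13\,n\varepsilon_nt_n^{\,r-1}\le T_n\le\tfrac12\,n\varepsilon_nt_n^{\,r-1}.$$

Assume first that $r=k+\tau>1$. Then $T_n\to0$. We have $B_T=\mathrm{id}+Tb+O(T^2)$ in $C^k$, and $D^kb$ is not constant. So the oscillation of $D^k(\varphi_x^{-1}\varphi_y)$ on $J_{n,i}$ is at least a positive constant times $t_n^{1-k}T_n$. By (\ref{chain}),
$$\varepsilon_n=O\left(\frac{w(t_n)+t_n}{n\,t_n^\tau}\right).$$
The fraction tends to zero by hypothesis. Choosing $\varepsilon_n$ to be its square root, we reach a contradiction.

Assume now that $r=1$. By concavity of $w$, the map $\varphi_x^{-1}\varphi_y$ has modulus of continuity $O(w\circ w)$. There are positive numbers $\eta_n\to0$, depending only on $w$, such that $w(w(t))\le t^{1-\eta_n}$ for $t\le t_n$. The map $B_T$ sends $[1/2,1/2+e^{-T}/4]$ onto $[1/2,3/4]$ for $T\ge0$. Therefore
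$$t_n/4\le C\big(t_ne^{-n\varepsilon_n/3}\big)^{1-\eta_n},$$
which gives $\varepsilon_n=O(\eta_n+1/n)$. The choice $\varepsilon_n=(\eta_n+1/n)^{1/2}$ yields a contradiction. In both cases $(\varepsilon_n)$ depends only on $w$ and $r$, so Theorem C is proved.\qed

\section{Appendix: unbounded cocycles in almost Euclidean spaces}

Call a real Banach space $X$ {\em $N$-Euclidean} if each subspace of dimension at most $N$ has a Euclidean norm $|\cdot|$ with $|\xi|^2\le\|\xi\|^2\le(1+1/N)|\xi|^2$. An $n$-dimensional subspace of $L^p$ is at Banach--Mazur distance at most $n^{|1/2-1/p|}$ from Euclidean space \cite{Le}. So $L^p$ is $N$-Euclidean for $p$ close to $2$, and Proposition \ref{Lp} is a special case of the following.

\begin{prop}\label{fix}
There is $N$, depending only on $G$, such that every Borel cocycle $\mathsf A$ on $G\times\Omega$ with values in the affine isometries of a separable $N$-Euclidean space $X$ admits an equivariant Borel map $\Omega\to X$.
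\end{prop}

For homomorphisms this is the perturbation principle of Fisher and Margulis (see \cite{BFGM}), and we follow their scheme of repeatedly decreasing a displacement. To dispense with integrability, we measure displacement with the Gaussian kernel, as is classical in the Hilbert case \cite{An,BHV}.

Put $\rho(\xi,\xi')=1-e^{-\|\xi-\xi'\|^2}$. Then $\sqrt\rho$ is a metric, since $\sqrt{1-e^{-t^2}}$ is increasing and its quotient by $t$ is decreasing. Write $\varepsilon=1/N$. On a subspace of dimension at most $N$, the kernel $\rho_0$ defined in the same way from $|\cdot|$ satisfies
\begin{equation}\label{gauss}
\rho_0\le\rho\le(1+\varepsilon)\rho_0,\qquad\rho_0(\xi,\xi')=1-\langle\Phi(\xi),\Phi(\xi')\rangle,
\end{equation}
where $\Phi$ takes values in the unit sphere of a real Hilbert space. The first relation comes from concavity, and the second from the positive definiteness of the Gaussian kernel.

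The Borel maps $f:\Omega\to X$, modulo null sets, form a complete metric space for $d(f,f')^2=\int\rho(f,f')\,d\mu$. The group $G$ acts on it isometrically by $(gf)(x)=\mathsf A(g,g^{-1}x)f(g^{-1}x)$. Put
$$\psi_f(g)=d(gf,f)^2,\qquad E(f)=\int\psi_f\,d\nu.$$
Inequality (\ref{length}) applies to $\sqrt{\psi_f}$. In particular, $f$ is equivariant as soon as $E(f)=0$.

\begin{lem}\label{aver}
There is $C_0$, depending only on $G$, with the following property. For each $\eta>0$ there is $N\ge1/\eta$, depending only on $G$ and $\eta$, such that if $X$ is $N$-Euclidean, then for every $f$ there are $g_1,\dots,g_n\in G$ with $2n+2\le N$ and
\begin{gather}
\frac1n\sum_i\psi_f(g_i)\le C_0E(f),\label{a1}\\
\frac1{n^2}\sum_{i,j}\int\big(\psi_f(g_i^{-1}sg_j)-\psi_f(g_i^{-1}g_j)\big)\,d\nu(s)\le\eta E(f).\label{a2}
\end{gather}
\end{lem}

\begin{proof}
The value of $C_0$ is given at the end. Suppose that for some $\eta$ there is a counterexample $(\Omega,X,\mathsf A,f)$ for every large $N$. Then $E(f)>0$, and we put $\psi_N=\psi_f/E(f)$. By (\ref{length}), the $\psi_N$ are bounded by $C_Q$ on each compact set $Q$. Along a subsequence they converge weak-$*$ on compact sets to some $\psi\ge0$. For bounded compactly supported functions $a,a'$ on $G$, let
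$$\Psi(a,a')=\iint\psi(g^{-1}h)\,a(g)a'(h)\,dg\,dh.$$
This is the limit of the analogous forms $\Psi_N$. Below, probability densities are bounded and compactly supported.

If $2n\le N$ and the signs $e_1,\dots,e_{2n}$ add up to zero, then (\ref{gauss}), applied to the points $(g_if)(x)$ and integrated in $x$, gives
$$\sum_{i,j} e_ie_j\psi_N(g_i^{-1}g_j)\le\frac1N\sum_{i,j}\psi_N(g_i^{-1}g_j).$$
Draw independently $n$ of the $g_i$ from a probability density $\sigma$ and the other $n$ from $\sigma'$. Taking expectations, we get $\Psi_N(\sigma-\sigma',\sigma-\sigma')\le O(1/n+1/N)$. Hence $\|a\|^2=-\frac12\Psi(a,a)$ is a Hilbert seminorm on the functions of integral zero. The separated completion of $\{a:\int a=1\}$ is an affine Hilbert space. Left translation is a continuous isometric action on it, and
$$\|g\sigma-\sigma\|^2=\Psi(\sigma,g\sigma)-\Psi(\sigma,\sigma).$$

For $s\in U$ we have $\|s\nu-\nu\|^2\le\|\psi\|_{L^\infty(U^3)}$. By (\ref{gap}), the orbit of $\nu$ is bounded, and $\Psi(\nu,g\nu)\le C'$ for all $g$, with $C'$ depending only on $G$. The closed convex hull of this orbit contains a fixed point, namely the projection onto it of any fixed point. So some finite convex combination $\sigma$ of translates of $\nu$ satisfies $\|s\sigma-\sigma\|^2\le\eta/4$ for all $s$, as well as $\Psi(\nu,\sigma)\le C'$. Using $\psi_N(h)\le2\psi_N(g)+2\psi_N(g^{-1}h)$, we obtain, for large $N$ in the subsequence,
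$$\int\psi_N\,d\sigma\le2C'+3,\qquad\Psi_N(\sigma,\nu*\sigma)-\Psi_N(\sigma,\sigma)\le\eta/2.$$
Now draw $g_1,\dots,g_n$ independently from $\sigma$. The left sides of (\ref{a1}) and (\ref{a2}), divided by $E(f)$, differ from these two quantities by $O(n^{-1/2})$ in $L^2$. This is uniform in $N$, because the $\psi_N$ are uniformly bounded on compact sets. With $C_0=2C'+4$, a large fixed $n$ gives a contradiction for large $N$.
\end{proof}

For finitely supported probability measures $m,m'$ on $X$, write $\rho(m,m')=\iint\rho\,dm\,dm'$ and $v(m)=\rho(m,m)$. A point $b$ is a {\em centre} of $m$ if
$$\rho(b,m)\le\inf_{\xi\in X}\rho(\xi,m)+\varepsilon v(m).$$
The infimum is at most $v(m)$, so a centre satisfies $\rho(b,m)\le2v(m)$. Centres can be chosen in a Borel way: if $v(m)=0$ take the atom of $m$, and otherwise take the first suitable point of a fixed dense sequence.

\begin{lem}\label{centre}
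Let $X$ be $N$-Euclidean, and let $m,m'$ each be supported on at most $n$ points, where $2n+2\le N$. Put $v=v(m)$, $v'=v(m')$ and
$$\Theta=2\rho(m,m')-(1-2\varepsilon)(v+v').$$
Then $|v-v'|^2\le8\Theta$. If moreover $v,v'\le1/256$, any centres $b,b'$ of $m,m'$ satisfy $\rho(b,b')\le80\,\Theta$.
\end{lem}

\begin{proof}
Use (\ref{gauss}) on the span of the supports and of $b,b'$. Let $F=\int\Phi\,dm$ and $F'=\int\Phi\,dm'$. Then $\|F-F'\|^2=2\rho_0(m,m')-\rho_0(m,m)-\rho_0(m',m')$, whence
$$\Theta\ge\|F-F'\|^2+\varepsilon(v+v').$$
As $\rho_0(m,m)=1-\|F\|^2$, we have $|v-v'|\le2\|F-F'\|+\varepsilon(v+v')$. The first assertion follows.

For the second, note that $\|F-\Phi(b)\|^2\le2\rho_0(b,m)\le4v$. So $\|F-\Phi(b)\|\le1/8$, and likewise $\|F'-\Phi(b')\|\le1/8$. Let $t=|b-b'|$. If $t>1/2$, then $\|\Phi(b)-\Phi(b')\|>0.65$. This gives $\Theta\ge(0.4)^2$, and we are done since $\rho\le1$.

Assume $t\le1/2$. Let $\zeta=(b+b')/2$ and $W=\Phi(\zeta)-\frac12(\Phi(b)+\Phi(b'))$. With $z=e^{-t^2/4}$, we compute
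\begin{gather*}
\|W\|^2=\tfrac12(1-z)^2(z^2+2z+3)\le t^4/4,\\
\langle\Phi(b)+\Phi(b'),W\rangle=2z-1-z^4\ge3t^2/8.
\end{gather*}
Hence $\langle F+F',W\rangle\ge t^2/4$. On the other hand, $\rho_0(b,m)\le(1+\varepsilon)\rho_0(\zeta,m)+\varepsilon v$ and $\rho_0(b,m)\le2v$. These imply
$$\langle F,\Phi(\zeta)-\Phi(b)\rangle=\rho_0(b,m)-\rho_0(\zeta,m)\le3\varepsilon v.$$
Adding the same inequality for $m'$, we obtain
$$t^2/4\le\langle F+F',W\rangle\le3\varepsilon(v+v')+\tfrac12\|F-F'\|\,\|\Phi(b)-\Phi(b')\|\le3\Theta+t\sqrt\Theta.$$
Since $t\sqrt\Theta\le t^2/8+2\Theta$, we get $t^2\le40\,\Theta$. Finally, $\rho(b,b')\le2t^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fix}]
The constants $C_i$ below depend only on $G$. Let $\eta>0$, and take $N$ from Lemma \ref{aver}. Let $f$ satisfy $E:=E(f)\le E_0:=1/(2048\,C_0)$, and choose $g_1,\dots,g_n$ as in that lemma. Put
$$m_x=\frac1n\sum_i\delta_{(g_if)(x)},\qquad m_x^s=\frac1n\sum_i\delta_{(sg_if)(x)},\qquad v(x)=v(m_x),$$
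and let $f'(x)$ be a Borel choice of a centre of $m_x$. The measure $m^s_x$ is the image of $m_{s^{-1}x}$ under the isometry $\mathsf A(s,s^{-1}x)$. So $v(m_x^s)=v(s^{-1}x)$, and $(sf')(x)$ is a centre of $m^s_x$.

Let $\Theta(s,x)$ be the quantity of Lemma \ref{centre} for $m_x$ and $m_x^s$. By (\ref{a1}), (\ref{a2}) and $\varepsilon\le\eta$,
$$\int v\,d\mu\le4C_0E\le\frac1{512},\qquad\int\Theta\,dq\le2\eta E+16\varepsilon C_0E\le C_1\eta E.$$
The first assertion of Lemma \ref{centre} and (\ref{var}) give $\mathrm{Var}(v)\le8C_1\eta E/\lambda$. By Chebyshev's inequality, $\mu\{v>1/256\}\le C_2\eta E$. The second assertion of the lemma now yields
$$E(f')\le(80C_1+2C_2)\,\eta E.$$
We fix $\eta$, and with it $N$, so that $E(f')\le E/4$. Moreover, the triangle inequality for $\sqrt\rho$ gives $\rho(f'(x),f(x))\le4v(x)+2\rho(f(x),m_x)$, so $d(f,f')^2\le18C_0E$.

Iterating, we obtain a Cauchy sequence. Since $\sqrt E$ is $2$-Lipschitz for $d$, its limit has zero energy and is therefore equivariant. It remains to find a starting point. Multiplying the norm of $X$ by a positive constant changes neither the hypotheses nor the conclusion. As this constant tends to zero, the energy of the zero map tends to zero by dominated convergence, so it is eventually below $E_0$.
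\end{proof}

\end{document}
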